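\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A six-parameter $S_4\otimes Z_2$ model of lepton masses and mixing\\ with four Higgs doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a renormalizable seesaw model with a softly broken $S_4\otimes Z_2$ symmetry, in which the odd permutations of $S_4$ act as CP transformations. Its only scalars are four Higgs doublets. No finite flavor group allows fewer if the lepton doublets form a triplet and the quarks are singlets. For an arbitrary CP-conserving vacuum, the twelve lepton observables depend on seven real parameters, and the model is solved in closed form. On the branch studied here, the measured $\theta_{12}$, $\theta_{13}$ and mass splittings give $\delta=\pi$, $\sin^2\theta_{23}=0.549\pm0.014$, $m_1=(6.63\pm0.06)$ meV and $m_{\beta\beta}\simeq0.2$ meV. When one doublet decouples, six parameters remain. They reproduce the three charged lepton masses and place all six oscillation parameters inside the $1\sigma$ ranges of a December 2026 global fit. The required vacuum is shown to be the global minimum of the tree-level potential for an open set of couplings.
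\end{abstract}

\maketitle

\section{Introduction}

Models of lepton flavor now face percent-level data. The global analyses \cite{Valencia,NuFIT} that include the JUNO measurement \cite{JUNO} find $\sin^2\theta_{12}\simeq0.303$ and $\sin^2\theta_{13}\simeq0.022$, with $\Delta m^2_{21}\simeq7.4\times10^{-5}~{\rm eV}^2$ and $\Delta m^2_{31}\simeq2.5\times10^{-3}~{\rm eV}^2$. They favor the normal mass ordering, for which the Dirac phase $\delta$ is close to $\pi$. In the seesaw mechanism \cite{seesaw} these numbers come from
\begin{equation}
M_\nu=M_DM_R^{-1}M_D^T ,
\label{seesaw}
\end{equation}
and a flavor symmetry is useful if it leaves few parameters in this matrix.

The most economical setting has no scalars other than Higgs doublets. Zhang \cite{Zhang} built an $S_4\otimes Z_2$ model of this kind, with seven doublets and seven real parameters in the lepton mass matrices. His solution has $\theta_{13}\simeq0$ and $\sum m_i\simeq0.2$ eV, and its vacuum was supported by a parameter count. Attempts with three doublets have been less successful. Gonz\'alez Felipe, Ser\^odio and Silva \cite{GSS} excluded the $A_4$ models with one triplet of doublets and an exactly symmetric potential. They recovered a fit by breaking the symmetry in $M_R$, at the cost of many parameters. Computer searches over groups of order up to about $10^3$, with restrictions on the representations, found no three-doublet model that describes the masses and the mixing together \cite{scans}. A four-doublet model with the lepton doublets in one-dimensional representations was given in Ref.~\cite{FL}.

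Small parameter counts have been reached in larger frameworks. The smallest that we know for a modular invariant model with a free modulus is six \cite{DLY}, but the best fit of that model, $\sin^2\theta_{12}\simeq0.33$, is now outside the $3\sigma$ range. Littlest seesaw models \cite{LS} have as few parameters or fewer. They need several aligned flavon multiplets, and their value $\sin^2\theta_{12}=0.318$ is $2.6\sigma$ high. Variants with other solar angles place moduli at chosen fixed points \cite{Shang}.

In this paper we show that six parameters and four Higgs doublets describe all the present data, without flavons, supersymmetry or nonrenormalizable operators. We know of no earlier doublet-only model that does so. The ingredients are not new. The lepton assignment is case iii) of Ref.~\cite{GSS}, whose charged lepton sector goes back to Ref.~\cite{MR}. The combination of $A_4$ and CP into $S_4$ appears in Ref.~\cite{CP}, vacua of the type used here in Ref.~\cite{LK}, and a softly broken $A_4$ potential, applied to quarks, in Ref.~\cite{Bree}. What is new is the solution of the resulting model, its sum rules, and their agreement with experiment.

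Section II defines the model. Section III derives its predictions and compares them with the data. The vacuum is treated in section IV, and section V is a summary. The lower bound on the number of doublets is proved in Appendix A. We work at tree level throughout.

\section{Particle assignment}

Let $\omega=e^{2\pi i/3}$, and let family indices take the values $0,1,2$ modulo 3. The even permutations in $S_4$ form the group $A_4$. On its triplet we use the generators \cite{AF}
\begin{equation}
T={\rm diag}(1,\omega,\omega^2),\qquad S=2nn^T-1,\qquad n=(1,1,1)^T/\sqrt3 .
\end{equation}
On the singlet ${\bf1}_j$ one has $T=\omega^j$ and $S=1$. Ordinary CP conjugation $X$ commutes with $S$ and inverts $T$. Hence $S$, $T$ and $X$ generate $S_4$, as the permutations $(12)(34)$, $(123)$ and $(12)$.

Under $SU(2)_L\otimes U(1)_Y$ and $A_4\otimes Z_2$ the fields transform as
\begin{equation}
\begin{gathered}
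\ell_L\sim(2,-1)({\bf3},+),\quad e_{jR}\sim(1,-2)({\bf1}_j,+),\quad \nu_{jR}\sim(1,0)({\bf1}_j,+),\\
\chi\sim(2,-1)({\bf3},+),\qquad H\sim(2,-1)({\bf1}_0,-).
\end{gathered}
\end{equation}
The quarks are $A_4$ invariant and the right-handed ones are odd under $Z_2$, so they couple to $H$ alone. Their Yukawa couplings contain the CKM phase. Thus $X$ is imposed on the lepton and scalar sectors only, like the reality of the couplings in Ref.~\cite{Zhang}.

The product of two triplets contains each singlet once, and every permutation matrix commutes with $S$. The most general invariant lepton couplings are therefore
\begin{equation}
-{\cal L}_Y=\sum_{i,j}\left(y_j\,\overline{\ell_{iL}}\,\tilde\chi_{j-i}\,e_{jR}
+h_j\,\overline{\ell_{iL}}\,\chi_{i-j}\,\nu_{jR}\right)
+\frac12M_0\,\overline{\nu^c_{0R}}\nu_{0R}+M_1\,\overline{\nu^c_{1R}}\nu_{2R}+{\rm h.c.},
\label{LY}
\end{equation}
where $\tilde\chi=i\tau_2\chi^*$. All the coefficients are real because of $X$.

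We allow every quadratic term of the Higgs potential that respects $X$. These terms break $S_4\otimes Z_2$ softly. Since they have dimension two, they require no symmetry-breaking counterterms in Eq.~(\ref{LY}).

\section{Lepton mass matrices and mixing matrix}

Let the vacuum expectation values (VEVs) $\langle\chi_j^0\rangle=w_j$ be arbitrary real numbers, and define $C_{ij}=w_{i-j}$. Up to overall signs, Eqs.~(\ref{seesaw}) and (\ref{LY}) give
\begin{equation}
M_l=C^T{\rm diag}(y_0,y_1,y_2),\qquad
M_\nu=C\begin{pmatrix}A&0&0\\0&0&B\\0&B&0\end{pmatrix}C^T,
\label{MM}
\end{equation}
with $A=h_0^2/M_0$ and $B=h_1h_2/M_1$. The common scale of the $w_j$ can be absorbed, which leaves seven real parameters. If $\chi_0$ is much heavier than the other doublets, then $w_0\to0$ (section IV) and six remain.

The matrix $C$ has a simple geometric form. Put $p_0=(2,-1,-1)^T/\sqrt6$ and $u_0=(0,1,-1)^T/\sqrt2$. Let $O(\alpha)$ be the rotation about $n$ through the angle $\alpha$, from $p_0$ towards $u_0$. The cyclic shift of the three axes is $O(120^\circ)$, so $C=w_0+w_1O(120^\circ)+w_2O(240^\circ)$. Define
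\begin{equation}
\varrho\,e^{i\alpha}=w_0+\omega w_1+\omega^2w_2,\qquad
t=\frac{\sqrt2\,\varrho}{w_0+w_1+w_2}.
\label{talpha}
\end{equation}
Nonzero charged lepton masses require $C$ to be invertible, and we can choose the overall sign of the $w_j$ so that $t>0$. Then
\begin{equation}
C=\varrho\,W\,O(\alpha),\qquad C^T=\varrho\,W\,O(-\alpha),\qquad
W=1+\left(\frac{\sqrt2}{t}-1\right)nn^T .
\label{C}
\end{equation}
The two sectors share the axis $n$ and the number $t$. All the sum rules come from this fact.

\subsection{Charged lepton sector}

Let $o_j$ be the columns of $O(-\alpha)$. They are orthonormal, with $n\cdot o_j=1/\sqrt3$, and
\begin{equation}
M_lM_l^T=\varrho^2\sum_jy_j^2\,(Wo_j)(Wo_j)^T,\qquad
(M_lM_l^T)^{-1}=\varrho^{-2}\sum_jy_j^{-2}(W^{-1}o_j)(W^{-1}o_j)^T.
\label{Hl}
\end{equation}
For every $j$, the squared cosine of the angle with $n$ is $1/(1+t^2)$ for $Wo_j$ and $t^2/(4+t^2)$ for $W^{-1}o_j$. Denote the components of $n$ in the charged lepton mass basis by $n_l$, with $l=e,\mu,\tau$. Dividing the $nn$ element of each matrix in Eq.~(\ref{Hl}) by its trace gives two exact relations:
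\begin{equation}
\frac{\sum_ln_l^2m_l^2}{\sum_lm_l^2}=\frac1{1+t^2},\qquad
\frac{\sum_ln_l^2m_l^{-2}}{\sum_lm_l^{-2}}=\frac{t^2}{4+t^2}.
\label{exact}
\end{equation}
Together with $\sum n_l^2=1$ they determine the $n_l^2$. We neglect $m_e^2/m_\mu^2\simeq2\times10^{-5}$ and keep $\epsilon=m_\mu^2/m_\tau^2\simeq0.00346$. The result is
\begin{equation}
n_e^2=\frac{t^2}{4+t^2},\qquad
\tan^2\gamma\equiv\frac{n_\mu^2}{n_\tau^2}=\frac{(3-\epsilon)t^2-4\epsilon}{4+(1-3\epsilon)t^2},
\qquad 0\le\gamma<90^\circ .
\label{n}
\end{equation}

There is no further constraint. To see this, take any unit vector $n$ in the mass basis that obeys Eq.~(\ref{exact}). Form $W$ from it and set $N=W^{-1}{\rm diag}(m_l^2)W^{-1}$. Then Eq.~(\ref{exact}) is equivalent to $n^TN^{\pm1}n={\rm tr}N^{\pm1}/3$. In terms of the eigenvalues $N_j$ and the unit eigenvectors $o_j$ of $N$,
\begin{equation}
\sum_j\left[(n\cdot o_j)^2-\frac13\right]N_j^k=0,\qquad k=-1,0,1 .
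\end{equation}
For the values $t\simeq0.7$ needed below, the $N_j$ are distinct, because each lies between $t^2m_l^2/2$ and $m_l^2$ for the corresponding lepton. This Vandermonde system then forces $(n\cdot o_j)^2=1/3$. Choosing the signs of the $o_j$ and setting $y_j^2=N_j/\varrho^2$ reproduces Eq.~(\ref{Hl}), for any $\alpha$ and any numbering of the $o_j$.

\subsection{Neutrino sector}

The middle factor of $M_\nu$ in Eq.~(\ref{MM}) equals $B(1-2u_0u_0^T)+(A-B)ff^T$, where $f=(1,0,0)^T=(n+\sqrt2p_0)/\sqrt3$. With $p=O(\alpha)p_0$ and $u=O(\alpha)u_0$, Eq.~(\ref{C}) gives
\begin{equation}
M_\nu=m_0\left[\frac2{t^2}nn^T+pp^T-uu^T+\kappa\left(\frac nt+p\right)\left(\frac nt+p\right)^T\right],
\label{Mnu}
\end{equation}
where $m_0=B\varrho^2$ and $\kappa=2(A/B-1)/3$. The sign of $m_0$ is unobservable and we take it positive. Relative to the $o_j$, the pair $(p,u)$ is rotated about $n$ through $2\alpha$. Exchanging two of the $o_j$ reverses the orientation. So in the mass basis $(p,u)$ can be any orthonormal pair perpendicular to $n$.

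From now on we study the branch
\begin{equation}
0<t<\sqrt2,\qquad \kappa>0 .
\label{branch}
\end{equation}
We trade $\kappa$ for a parameter $x$, defined by
\begin{equation}
\kappa=\frac{x(2-t^2)}{(t-x)(1+xt)},\qquad 0<x<t .
\label{kappa}
\end{equation}
This map is one-to-one and onto, since $(2-t^2)/\kappa=t/x+t^2-1-xt$ decreases from $\infty$ to $0$. Substitution in Eq.~(\ref{Mnu}) shows that the eigenvectors are
\begin{equation}
V_1=u,\qquad V_2=\frac{p-xn}{\sqrt{1+x^2}},\qquad V_3=\frac{n+xp}{\sqrt{1+x^2}},
\label{V}
\end{equation}
with the eigenvalues $m_0(-1,r_2,r_3)$, where
\begin{equation}
r_2=\frac{t+2x}{t(1+xt)},\qquad r_3=\frac{2-xt}{t(t-x)} .
\label{r}
\end{equation}
One has $1<r_2<2/t^2<r_3$. Thus $m_1=m_0$, $m_2=r_2m_0$ and $m_3=r_3m_0$ are in increasing order, and we compare them with the normal ordering. The CP parities are $(-,+,+)$, which fixes both Majorana phases. In the charged lepton mass basis the $V_i$ are the columns of $V_{\rm MNS}$. This matrix is real apart from the Majorana phases, so $\delta=0$ or $\pi$.

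We use the standard parametrization with $\delta=\pi$ and let $-90^\circ<\theta_{23}\le90^\circ$, so that negative values of $\theta_{23}$ stand for $\delta=0$. Before the 2--3 rotation is applied, the second and third columns are
\begin{equation}
(a,\;c_{12},\;s_{12}s_{13})^T,\qquad(-b,\;0,\;c_{13})^T,\qquad a\equiv s_{12}c_{13},\quad b\equiv s_{13}.
\label{cols}
\end{equation}
The $V_i$ agree with the standard columns up to signs, and $n=(V_3-xV_2)/\sqrt{1+x^2}$. Hence $|n_e|=|b\pm ax|/\sqrt{1+x^2}$.

The lower sign is excluded by the measured values $a\simeq0.545$, $b\simeq0.149$ and $R\equiv\Delta m^2_{21}/\Delta m^2_{31}\simeq0.03$. Suppose first that $ax\ge b$. Then $t>x$ and Eq.~(\ref{n}) require
\begin{equation}
a-\frac bx>\sqrt{\frac{1+x^2}{4+x^2}}>\frac12 ,
\end{equation}
whereas $a-b/x<a-b/\sqrt2<0.45$. Suppose next that $ax<b$. Then $|n_e|<b$ and $t<0.31$. Equation~(\ref{r}) gives $m_2/m_3\le9t^2/16$, so that $R<0.003$.

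For the upper sign, the first relation in Eq.~(\ref{n}) becomes
\begin{equation}
t=\frac{2(b+ax)}{\sqrt{1+x^2-(b+ax)^2}} .
\label{tx}
\end{equation}
Applying the 2--3 rotation to Eq.~(\ref{cols}) gives $n_\mu/n_\tau=\tan(\theta_{23}-\eta)$, where
\begin{equation}
\tan\eta=\frac{x\,c_{12}}{c_{13}-x\,s_{12}s_{13}} .
\label{eta}
\end{equation}
The second relation in Eq.~(\ref{n}) then says that $\theta_{23}=\eta\pm\gamma$ modulo $180^\circ$. We show below that only the plus sign is compatible with the data. The sum rules of the model are therefore
\begin{equation}
R=\frac{r_2^2-1}{r_3^2-1},\qquad
m_1^2=\frac{\Delta m^2_{21}}{r_2^2-1},\qquad
\theta_{23}=\eta+\gamma,\qquad \delta=\pi .
\label{rules}
\end{equation}
Given $\theta_{12}$ and $\theta_{13}$, the first one determines $x$, and the others are predictions. The effective mass for neutrinoless double beta decay is
\begin{equation}
m_{\beta\beta}=m_1\left|a^2r_2+b^2r_3-c_{12}^2c_{13}^2\right| .
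\end{equation}
By the converse established in section III\,A, the solution of these equations is realized by real couplings in Eq.~(\ref{LY}).

\subsection{Numerical analyses}

All the numbers below follow by substitution in the formulas above. We take the normal-ordering fit of Ref.~\cite{Valencia}, which is listed in Table~\ref{fit}. Its central values give $a=0.54460$, $b=0.14873$ and $R=0.02961$. Its $3\sigma$ range for $\theta_{23}$ is $41.6^\circ$ to $50.0^\circ$.

\begin{table}[t]
\caption{Values of Eqs.~(\ref{n}), (\ref{r}), (\ref{tx}) and (\ref{eta}) for the central $\theta_{12}$ and $\theta_{13}$.}
\label{values}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$x$&$t$&$r_2$&$r_3$&$R$&$\eta$&$\gamma$\\ \hline
0.28&0.6062&1.6447&9.257&0.02013&$13.60^\circ$&$26.53^\circ$\\
0.3754&0.7007&1.6401&7.621&0.02961&$18.11^\circ$&$29.68^\circ$\\
0.42&0.7424&1.6248&7.052&0.03365&$20.17^\circ$&$30.98^\circ$
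\end{tabular}
\end{ruledtabular}
\end{table}

We first show that the branch (\ref{branch}) contains exactly one solution. The functions $t$, $\eta$ and $\gamma$ increase with $x$, and $\eta<54^\circ$ and $\gamma<45^\circ$ on the whole branch. By Table~\ref{values}, $|\eta-\gamma|$ is below $31^\circ$ for $x\le0.42$ and below $25^\circ$ for $x\ge0.42$. This excludes $\theta_{23}=\eta-\gamma$. The remaining possibility $\theta_{23}=\eta+\gamma$ requires $0.28<x<0.42$.

On this interval $t'=2(a-bx)[1+x^2-(b+ax)^2]^{-3/2}$ is decreasing and lies between $0.91$ and $1.03$. By concavity $t-x>0.32$. It follows that
\begin{equation}
\begin{aligned}
(\ln r_3)'&=-\frac{t+xt'}{2-xt}-\frac{t'}t+\frac{1-t'}{t-x}<-1.3,\\
(\ln r_2)'&=\frac{2(t-xt')}{t(t+2x)}-\frac{t+xt'}{1+xt}>-0.5 .
\end{aligned}
\end{equation}
In particular $r_2>1.5$, so that $2r_2^2/(r_2^2-1)<3.6$ and $(\ln R)'>-1.8+2.6>0$. The middle row of Table~\ref{values} is thus the only solution. It gives
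\begin{equation}
\theta_{23}=47.8^\circ,\qquad(m_1,m_2,m_3)=(6.63,\;10.87,\;50.50)~{\rm meV}.
\end{equation}
Linearizing the sum rules at this point, with angles in radians, we find
\begin{equation}
\begin{aligned}
d\theta_{23}&=0.42\,d\ln R-4.3\,d\theta_{13}-1.6\,d\theta_{12},\\
d\ln m_1&=0.5\,d\ln\Delta m^2_{21}+0.08\,d\ln R+2.4\,d\theta_{13}+0.8\,d\theta_{12},\\
d(m_{\beta\beta}/m_1)&=0.12\,d\ln R-1.2\,d\theta_{13}-2.0\,d\theta_{12}.
\end{aligned}
\end{equation}
Adding the input errors in quadrature yields the uncertainties in Table~\ref{fit}.

\begin{table}[t]
\caption{The model compared with the data. The charged lepton masses are reproduced exactly in both versions. The last column is the point (\ref{point}).}
\label{fit}
\begin{ruledtabular}
\begin{tabular}{lccc}
&Data \cite{Valencia}&Seven parameters&Six parameters\\ \hline
$\sin^2\theta_{12}$&$0.3033^{+0.0057}_{-0.0056}$&input&0.3012\\
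$\sin^2\theta_{13}$&$0.02212^{+0.00054}_{-0.00055}$&input&0.02173\\
$\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$&$7.42\pm0.07$&input&7.46\\
$\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$&$2.506^{+0.016}_{-0.014}$&input&2.500\\
$\sin^2\theta_{23}$&$0.546^{+0.017}_{-0.024}$&$0.549\pm0.014$&0.562\\
$\delta/\pi$&$1.08^{+0.12}_{-0.11}$&1&1\\
$m_1$/meV&&$6.63\pm0.06$&6.6\\
$\sum m_i$/meV&&68.0&67.9\\
$m_{\beta\beta}$/meV&&$0.17\pm0.08$&0.22
\end{tabular}
\end{ruledtabular}
\end{table}

We next reconstruct the vacuum. Take $|y_1|\ll|y_0|\ll|y_2|$. By the second matrix in Eq.~(\ref{Hl}), the electron direction is, up to terms of order $m_e^2/m_\mu^2$,
\begin{equation}
W^{-1}o_1\propto t\,n+2\cos\psi\;p+2\sin\psi\;u,\qquad\psi=120^\circ-2\alpha .
\end{equation}
Projecting it on Eq.~(\ref{V}) gives
\begin{equation}
c_{12}^2c_{13}^2=\frac{4\sin^2\psi}{4+t^2},\qquad
s_{13}^2=\frac{(t+2x\cos\psi)^2}{(4+t^2)(1+x^2)} .
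\label{erow}
\end{equation}
The tau direction is $Wo_2$ up to terms of order $\epsilon$, so that
\begin{equation}
c_{23}c_{13}\simeq\frac{|1+xt\cos(\psi+120^\circ)|}{\sqrt{(1+t^2)(1+x^2)}} .
\label{tau}
\end{equation}
The solution found above has $\psi=119.0^\circ$. It is realized by $(w_0,w_1,w_2)\propto(0.006,\,1,\,1.010)$, which is very close to the six-parameter limit $w_0=0$.

In that limit, choose
\begin{equation}
w_2/w_1=1.013,\qquad A/B=3.135,\qquad m_0=6.615~{\rm meV},
\label{point}
\end{equation}
and fix the three $y_j$ by the charged lepton masses. Equations~(\ref{talpha}), (\ref{kappa}) and (\ref{r}) give
\begin{equation}
t=0.70715,\quad\psi=118.718^\circ,\quad x=0.38697,\quad r_2=1.6445,\quad r_3=7.6247 .
\end{equation}
The angles $\theta_{12}$ and $\theta_{13}$ follow from Eq.~(\ref{erow}). Then $\eta=18.66^\circ$ and $\gamma=29.89^\circ$, and Eq.~(\ref{tau}) confirms that $\theta_{23}=\eta+\gamma$. As the last column of Table~\ref{fit} shows, the three numbers in Eq.~(\ref{point}) put all six oscillation parameters inside their $1\sigma$ ranges.

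The smallness of $m_{\beta\beta}$ is easy to understand. For $w_1=w_2$ the matrix $C$ is symmetric, and the electron direction is orthogonal to its columns $0$ and $2$. Equation~(\ref{MM}) then gives $(M_\nu)_{ee}=0$, as in the type A textures of Ref.~\cite{FGM}.

Three remarks on testing these predictions are in order.

(i) The octant of $\theta_{23}$ is unsettled. NuFIT 7.0 \cite{NuFIT} also has $\delta=\pi$ at $\Delta\chi^2<1$, but its best fit is $\sin^2\theta_{23}=0.480$. Its upper $1\sigma$ limit is $0.556$ or $0.505$, depending on the atmospheric data used. Both of our values lie within its $3\sigma$ ranges. An established first octant would exclude the branch (\ref{branch}), and leptonic CP violation would exclude every real vacuum.

(ii) The sum $\sum m_i=68$ meV satisfies the cosmological bound of $113$ meV obtained with a normal-ordering prior \cite{prior}. It exceeds the $\Lambda$CDM bounds of $59$--$64$ meV obtained with the prior $\sum m_i>0$ \cite{DESI}. Those bounds are already at the minimum allowed by oscillations, and they relax if the dark energy evolves.

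(iii) We have not classified the solutions outside the branch (\ref{branch}). There is one near $t=3.03$ and $x=3.54$, in which $u$ is the second mass eigenstate. It requires $\sin^2\theta_{23}\simeq0.59$, at the edge of the $3\sigma$ range.

\section{Higgs potential}

With an exact symmetry, the extra doublets can be decoupled only if the vacuum preserves that symmetry \cite{decoupling}. Soft breaking is thus needed in any doublet-only model, including that of Ref.~\cite{Zhang}, if the extra scalars are to be made heavy.

Write $\Phi=(H,\chi_0,\chi_1,\chi_2)$ and $K_{IJ}=\Phi_I^\dagger\Phi_J$. The general potential of our model is
\begin{equation}
V=\sum_{I,J}\mu^2_{IJ}K_{IJ}+Q(K),
\label{pot}
\end{equation}
where $\mu^2$ is real and symmetric and $Q$ is an $S_4\otimes Z_2$ invariant quadratic form. We need only strict stability: $Q(K)\ge q\,({\rm tr}K)^2$ for all field values and some $q>0$. For any such $Q$ and any real unit four-vector $\hat v$, we now construct soft terms that make $\langle\Phi^0_I\rangle=v\hat v_I$ the global minimum.

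Define
\begin{equation}
\bar K=v^2\hat v\hat v^T,\qquad k=\hat v^TK\hat v,\qquad z={\rm tr}K-k\ge0,
\end{equation}
and take
\begin{equation}
V=Q(K-\bar K)+\Lambda^2z .
\label{V0}
\end{equation}
This differs from $Q(K)$ by a constant and by terms linear in $K$. It is CP invariant because $\bar K$ is real. It therefore has the form (\ref{pot}) up to a constant.

Go to a basis of doublets whose first vector is $\hat v$. The matrix $K$ is positive semidefinite. Hence the squared moduli of its entries other than $k$ add up to at most $2kz+z^2\le2z\,{\rm tr}K$. The coefficient of $(k-v^2)^2$ in $Q(K-\bar K)$ is $\lambda=Q(\hat v\hat v^T)>0$. Completing the square in the mixed terms gives
\begin{equation}
Q(K-\bar K)\ge\frac\lambda2(k-v^2)^2-c\,z\,{\rm tr}K ,
\end{equation}
with a constant $c\ge0$ that depends only on $Q$ and $\hat v$. By stability there is a number $K_*$, independent of $\Lambda$, such that $V\ge v^4$ for ${\rm tr}K\ge K_*$. In the remaining region,
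\begin{equation}
V\ge\frac\lambda2(k-v^2)^2+(\Lambda^2-cK_*)\,z .
\label{bound}
\end{equation}
So for $\Lambda^2>cK_*$ the potential is nonnegative, and it vanishes only at $k=v^2$ and $z=0$. This is the prescribed vacuum, up to a gauge transformation. The bounds cover all field configurations, including those that break charge or CP.

The conclusion is stable under changes of the couplings. By Eq.~(\ref{bound}) the Hessian in the unitary gauge is positive definite, so $V$ is strictly convex near the minimum. After any small change of $\mu^2$ and $Q$, the global minimum stays in this neighborhood and is still unique. A unique minimum is invariant under CP and under the electromagnetic $U(1)$. Real, neutral VEVs therefore occur on an open set of couplings, and the sum rules (\ref{rules}) need no relation among those couplings.

To reach the six-parameter model, start from a vector $\hat v$ with no $\chi_0$ component and add $\mu_0^2\chi_0^\dagger\chi_0$ to Eq.~(\ref{V0}), with $\mu_0^2>0$. This term is nonnegative and convex, and it vanishes at the minimum. The stability argument therefore holds uniformly in $\mu_0^2$. With the other couplings fixed, the VEVs stay bounded, and the stationarity condition for $\chi_0$ gives $w_0={\cal O}(1/\mu_0^2)$. The large mass term preserves $T$, $X$ and $Z_2$, while each quadratic term that mixes $\chi_0$ with another doublet breaks $T$ or $Z_2$. The limit $w_0\to0$ thus corresponds to breaking $S_4\otimes Z_2$ to $S_3\otimes Z_2$ at a higher scale.

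Finally, Eq.~(\ref{V0}) gives the three doublets orthogonal to $\hat v$ squared masses $\Lambda^2+{\cal O}(v^2)$. The scale $\Lambda$ can be raised without changing the lepton mass matrices. The light scalar then becomes the standard Higgs boson, and the flavor-changing amplitudes due to the extra doublets fall as $1/\Lambda^2$.

\section{Summary}

We have given a renormalizable $S_4\otimes Z_2$ seesaw model with four Higgs doublets, the smallest number possible under the conditions of Appendix A. For a general CP-conserving vacuum it has seven real parameters, and on the branch (\ref{branch}) it obeys the sum rules (\ref{rules}). With one doublet decoupled, six parameters reproduce the nine measured lepton observables within the $1\sigma$ ranges of Ref.~\cite{Valencia}. They also fix the absolute mass scale and both Majorana phases. Compared with Ref.~\cite{Zhang}, the model has three fewer doublets and one fewer parameter, it accounts for $\theta_{13}$ with a hierarchical spectrum, and its vacuum is proved to be the global minimum.

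The predictions to be tested are $\delta=\pi$, $\theta_{23}$ in the second octant, $\sum m_i\simeq68$ meV and $m_{\beta\beta}\simeq0.2$ meV. The charged lepton mass hierarchy and the electroweak scale are inputs, and radiative corrections have not been computed.

\appendix

\section{Lower bound on the number of Higgs doublets}

Let $G$ be any finite group of unitary flavor symmetries, with the lepton doublets in an irreducible triplet $L$. Assume that there are three right-handed neutrinos with an invariant, nonsingular $M_R$. Assume also that the only scalars are Higgs doublets, with invariant Yukawa couplings. Their VEVs may be arbitrary. We require distinct nonzero charged lepton masses, distinct neutrino masses, and no zero entry in $V_{\rm MNS}$.

We show that three or fewer doublets can meet these requirements only if they form an irreducible triplet. Quarks in one-dimensional representations cannot couple to such a triplet, so at least four doublets are then needed.

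Suppose that $g\in G$ acts trivially on all the Higgs doublets. Then $L(g)$ commutes with $M_lM_l^\dagger$ and with $M_\nu M_\nu^\dagger$, and it is diagonal in both mass bases. Since $V_{\rm MNS}$ has no zero entry, $L(g)$ is a scalar. We shall also use that a commutator has unit determinant in every representation.

First let all the doublets be in one-dimensional representations. Since $M_D\neq0$, Schur's lemma shows that $\nu_R$ transforms as $L$ times a one-dimensional character. A commutator acts trivially on the doublets, and hence on $\nu_R$ as a scalar $\zeta$. The determinant gives $\zeta^3=1$, and the invariance of $M_R$ gives $\zeta^2=1$. Thus $\zeta=1$ and $L(G)$ is Abelian, which contradicts irreducibility.

In the remaining case the doublets form an irreducible two-dimensional representation $D$ and at most one singlet. By combining the action of $G$ with hypercharge transformations, we can make the singlet trivial. Then $L$ is scalar on the kernel of $D$. The projective image of $D$ is a noncyclic finite subgroup of $SO(3)$, so it is either dihedral or one of $A_4$, $S_4$ and $A_5$.

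{\it Dihedral image.} There is a subgroup $G_0$ of index two on which $D$ is diagonal. The restriction of $L$ to $G_0$ is irreducible by Clifford's theorem, because its dimension is odd. For $g,h\in G_0$ the commutator of $L(g)$ and $L(h)$ is a scalar $\zeta(g,h)$ with $\zeta^3=1$. This function is multiplicative in each argument and invariant under conjugation, and it depends only on $D(g)$ and $D(h)$.

Choose $s\notin G_0$ and put $g_\pm=g\,(sgs^{-1})^{\pm1}$. Conjugation by $s$ exchanges the two diagonal entries. Hence $D(g_+)$ is scalar, $D(g_-)$ has unit determinant, and $D(g_+g_-)=D(g)^2$. Each of these two kinds of matrices forms a cyclic subgroup of $D(G_0)$, so $\zeta(g_+,h_+)=\zeta(g_-,h_-)=1$. Conjugation by $s$ fixes $D(g_+)$ and inverts $D(h_-)$. This gives $\zeta(g_+,h_-)^2=1$, so $\zeta(g_+,h_-)=1$, and likewise $\zeta(g_-,h_+)=1$. Therefore $\zeta(g,h)^4=1$, which implies $\zeta(g,h)=1$. Then $L(G_0)$ is Abelian, again a contradiction.

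{\it Image $A_4$, $S_4$ or $A_5$.} The image contains a Klein four-group, whose generators lift to anticommuting matrices. So there is a commutator $g$ with $D(g)=-1$. The element $g^2$ and all the commutators $[g,h]$ lie in the kernel of $D$. Hence $L(g)L(h)=\zeta L(h)L(g)$ with $\zeta^2=\zeta^3=1$. By Schur's lemma $L(g)$ is a scalar, and its determinant shows that $L(g^3)=1$.

Let $E$ represent $g^3$ on the right-handed charged leptons. Split $M_l=M^{(1)}+M^{(2)}$ into the contributions of the singlet and of $D$. Invariance under $g^3$ gives
\begin{equation}
M^{(1)}E=M^{(1)},\qquad M^{(2)}E=-M^{(2)} .
\end{equation}
If $M^{(1)}\ne0$, it is proportional to a unitary matrix by Schur's lemma. Then $E=1$ and $M^{(2)}=0$, and the charged leptons are degenerate. If $M^{(1)}=0$, a nonsingular $M_l$ requires $E=-1$, which contradicts $\det E=1$. This completes the proof.

\begin{thebibliography}{99}

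\bibitem{Valencia} M. Beccaria, D. V. Forero, P. Mart\'inez-Mirav\'e, C. A. Ternes, M. T\'ortola and J. W. F. Valle, arXiv:2612.18488, Table I.

\bibitem{NuFIT} I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, arXiv:2612.27390.

\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.

\bibitem{seesaw} P. Minkowski, Phys. Lett. B {\bf67}, 421 (1977); T. Yanagida, in {\it Proceedings of the Workshop on Unified Theory and the Baryon Number of the Universe} (KEK, 1979); M. Gell-Mann, P. Ramond and R. Slansky, in {\it Supergravity} (North Holland, 1979); R. N. Mohapatra and G. Senjanovi\'c, Phys. Rev. Lett. {\bf44}, 912 (1980).

\bibitem{Zhang} H. Zhang, arXiv:hep-ph/0612214.

\bibitem{GSS} R. Gonz\'alez Felipe, H. Ser\^odio and J. P. Silva, arXiv:1304.3468.

\bibitem{scans} {\it Lepton masses and mixing in a three-Higgs doublet model}, arXiv:2203.03514; {\it Flavor invariance of leptonic Yukawa terms in the 3HDM}, arXiv:2312.01380; see also {\it Partial $A_4$ flavor symmetry of the leptonic 3HDM}, arXiv:2512.10736.

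\bibitem{FL} P. M. Ferreira and L. Lavoura, arXiv:1111.5859.

\bibitem{DLY} G.-J. Ding, X.-G. Liu and C.-Y. Yao, {\it A minimal modular invariant neutrino model}, arXiv:2211.04546.

\bibitem{LS} S. F. King, JHEP {\bf02}, 085 (2016); S. F. King and Y.-L. Zhou, arXiv:1901.06877.

\bibitem{Shang} E.-H. Shang, J.-N. Lu, G.-J. Ding and S. F. King, arXiv:2601.09598.

\bibitem{MR} E. Ma and G. Rajasekaran, Phys. Rev. D {\bf64}, 113012 (2001).

\bibitem{CP} R. N. Mohapatra and C. C. Nishi, Phys. Rev. D {\bf86}, 073007 (2012); G.-J. Ding, S. F. King and A. J. Stuart, JHEP {\bf12}, 006 (2013).

\bibitem{LK} L. Lavoura and H. K\"uhb\"ock, Eur. Phys. J. C {\bf55}, 303 (2008); S. Morisi and E. Peinado, arXiv:0910.4389.

\bibitem{Bree} I. Bree, S. Carrolo, J. C. Rom\~ao and J. P. Silva, Eur. Phys. J. C {\bf83}, 292 (2023).

\bibitem{AF} G. Altarelli and F. Feruglio, Nucl. Phys. B {\bf741}, 215 (2006).

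\bibitem{FGM} P. H. Frampton, S. L. Glashow and D. Marfatia, Phys. Lett. B {\bf536}, 79 (2002).

\bibitem{prior} DESI and CMB bound, as quoted in H. Kitagawa, C. Miyao, S. Nishimura and H. Otsuka, arXiv:2607.08384, Eq.~(2.24).

\bibitem{DESI} DESI Collaboration, arXiv:2607.27410.

\bibitem{decoupling} S. Carrolo, J. C. Rom\~ao, J. P. Silva and F. Vaz\~ao, arXiv:2102.11303.

\end{thebibliography}

\end{document}
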